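\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A short proof of gradient higher integrability]{A short proof of gradient higher integrability for degenerate parabolic double phase systems with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65; Secondary 35K40, 35K65}
\keywords{Parabolic double phase systems, Orlicz growth, higher integrability, mollification}

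\begin{abstract}
Kim, Oh and Sen proved gradient higher integrability for degenerate parabolic systems with growth $G(|Du|)+a(x,t)H(|Du|)$, for solutions in $L^\infty(0,T;L^s)$, $2\le s\le\infty$, under a condition that balances $H/G$ against the modulus of continuity of $a$. We give a short, self-contained proof of their estimate. It uses a single family of intrinsic cylinders, treats all $s$ at once, and needs no Sobolev or Gagliardo--Nirenberg inequality. The idea is to split the solution into a spatial mollification, which the system controls pointwise, and a remainder, which is small by Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the parabolic system
\begin{equation}\label{eq:system}
u_t-\dv\A(z,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
for maps $u:\Omega_T\to\R^N$, with $\Omega\subset\R^n$ bounded and open, $n\ge2$, and $z=(x,t)$. The Carath\'eodory field $\A$ satisfies
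\begin{equation}\label{eq:structure}
\A(z,\xi)\cdot\xi\ge\nu\,\Psi(z,|\xi|),\qquad
|\A(z,\xi)|\le L\,\frac{\Psi(z,|\xi|)}{|\xi|},
\end{equation}
where $0<\nu\le L$, the last quotient is $0$ at $\xi=0$, and
\[
\Psi(z,\varkappa)=G(\varkappa)+a(z)H(\varkappa).
\]
In the model case $G(\varkappa)=\varkappa^p$ and $H(\varkappa)=\varkappa^q$ with $2\le p<q$, and $a\ge0$ is $\alpha$-H\"older continuous for the parabolic distance. The elliptic theory of such energies begins with Zhikov \cite{Z}. See \cite{ELM,CM} for the relation between $q-p$ and $\alpha$, and \cite{BO} for general $G$ and $H$.

For parabolic systems with $p$-growth, Kinnunen and Lewis \cite{KL} obtained higher integrability of $Du$ by a stopping time argument in DiBenedetto's intrinsic geometry \cite{D}. Kim, Kinnunen and Moring \cite{KKM} treated the model double phase case for $q\le p+\frac{2\alpha}{n+2}$. The range widens to $q\le p+\alpha$ for bounded solutions \cite{KO,CGK}, and to $q\le p+\frac{s\alpha}{n+s}$ for solutions bounded in $L^s$ uniformly in time \cite{KO}. Kim, Oh and Sen \cite{KOS} extended these results to general $G$ and $H$.

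Our purpose is to simplify the proof of the theorems of \cite{KOS}. That proof sorts the stopping cylinders into three cases and excludes one. In each of the other two it proves Poincar\'e inequalities and a supremum-in-time energy bound, and then applies an Orlicz Gagliardo--Nirenberg inequality. Bounded and unbounded solutions need separate arguments. H\"ast\"o and Ok \cite{HO} showed that one family of cylinders suffices under an intrinsic (A1) condition, which in the model case corresponds to the range of \cite{KKM}. Their proof passes through a Sobolev--Poincar\'e inequality that further restricts the growth exponents, and their theorem does not contain those of \cite{KOS}.

Our hypotheses are as follows. The functions $G,H:[0,\infty)\to[0,\infty)$ are convex, vanish only at $0$, and satisfy $G(1)=H(1)=1$. For some $q\ge2$,
\begin{equation}\label{eq:GH}
\frac{G(\varkappa)}{\varkappa^2},\quad\frac{H(\varkappa)}{G(\varkappa)}\quad\text{and}\quad\frac{\varkappa^q}{H(\varkappa)}\quad\text{are non-decreasing on }(0,\infty).
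\end{equation}
The coefficient $a\ge0$ is bounded and continuous, and $|a(z)-a(z')|\le\omega(d(z,z'))$ for a non-decreasing $\omega:[0,\infty)\to[0,\infty)$, where
\[
d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}.
\]
The open balls of the metric $d$ are the cylinders $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. We fix $s\in[2,\infty]$ and put $\beta=1+\frac ns$, so that $\beta=1$ if $s=\infty$. We assume that there are constants $M$ and $\varpi$ with
\begin{gather}
\|u(\cdot,t)\|_{L^s(\Omega)}\le M\qquad\text{for a.e. }t\in(0,T),\label{eq:M}\\
\omega(\rho)\,\frac{H(\rho^{-\beta})}{G(\rho^{-\beta})}\le\varpi\qquad\text{for }0<\rho\le1.\label{eq:balance}
\end{gather}
Such a $\varpi$ exists exactly when the left side of \eqref{eq:balance} has finite upper limit as $\rho\to0$. We write $\data=(n,N,s,q,\nu,L,\varpi,M)$.

\begin{definition}\label{def:solution}
A weak solution is a map $u\in C(0,T;L^2(\Omega,\R^N))\cap L^q(0,T;W^{1,q}(\Omega,\R^N))$ that satisfies \eqref{eq:system} in the sense of distributions.
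\end{definition}

\begin{theorem}[Kim--Oh--Sen]\label{thm:main}
Let $u$ be a weak solution and assume \eqref{eq:structure}--\eqref{eq:balance}. There are $\varepsilon_0=\varepsilon_0(\data)>0$ and $C=C(\data,\diam\Omega,\|a\|_\infty)$ such that
\[
\fint_{Q_r(z_0)}\Psi(z,|Du|)^{1+\varepsilon}\,dz\le C\left(\fint_{Q_{2r}(z_0)}\Psi(z,|Du|)\,dz\right)^{1+\frac{\varepsilon q}{2}}+C
\]
whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$.
\end{theorem}

With $q=\sigma_H$, the cases $s=\infty$ and $s<\infty$ give Theorems 1.3 and 1.4 of \cite{KOS}, including the dependence of the constants. Indeed, it is assumed there that $G(\sqrt{\,\cdot\,})$ and $H\circ G^{-1}$ are convex and that $\varkappa H'(\varkappa)\le\sigma_HH(\varkappa)$, with $\sigma_H$ determined by the doubling constant of $H$. These three facts give the three monotonicities in \eqref{eq:GH}. The modulus $\omega$ of \cite{KOS} is concave and nonnegative on $[0,\infty)$, hence non-decreasing.

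The simplification comes from inserting the splitting
\[
u-b=(u-u_\sigma)+(u_\sigma-b),\qquad b\in\R^N,
\]
into the energy estimate on a stopping cylinder of radius $\rho$. Here $u_\sigma$ is the mollification of $u$ in space at a scale $\sigma=\delta\rho$. The first part contributes $O(\delta)$ times the energy and is absorbed. The second part is bounded pointwise, in two ways. The bound coming from \eqref{eq:M} shows that $\Psi$ is essentially independent of $z$ at the stopping level, so no phases have to be distinguished. The bound coming from the system involves only $L^1$ means of $Du$ and $\A$, so it is already a reverse H\"older inequality. Neither a supremum-in-time energy bound nor an embedding theorem is needed.

Several ingredients are borrowed. The splitting is the one behind the Aubin--Lions compactness lemma, see \cite{S}. The stopping time scheme is that of \cite{KL}. The cylinders come from \cite{KKM}, and using them at every point follows \cite{HO}. A bound like Lemma~\ref{lem:radius} is used in \cite{KO,KOS} to exclude the third case. Inequality \eqref{eq:jensen} is the standard tool for excluding the Lavrentiev phenomenon \cite{Z,ELM,BGS}, and is used under \eqref{eq:balance} in \cite{YKO}. Lemma~\ref{lem:approx} averages it over scales, much as in the proof of the Poincar\'e inequality in \cite{ADKO}. The final step is Gehring's argument \cite{G} in the form given by Coifman and Fefferman \cite{CF}, localized with a distance weight as in \cite{I}. No result of these papers is assumed below.

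Section~\ref{sec:prelim} contains three elementary lemmas. The stopping cylinders are constructed in Section~\ref{sec:stop}, the reverse H\"older inequality is proved in Section~\ref{sec:RH}, and Section~\ref{sec:proof} finishes the proof.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $F(z)=\Psi(z,|Du(z)|)$, $\A=\A(z,Du(z))$ and $a_0=1+\|a\|_\infty$. The letter $c$ denotes constants $\ge1$ that depend only on $\data$, and $c_\delta$ may also depend on $\delta$.

\subsection{Growth functions and mollification}
We have $1\le\Psi(z,1)\le a_0$, and \eqref{eq:GH} gives
\begin{equation}\label{eq:scale}
\theta^2\,\Psi(z,\varkappa)\le\Psi(z,\theta\varkappa)\le\theta^q\,\Psi(z,\varkappa)\qquad\text{for }\theta\ge1.
\end{equation}
In particular $\Psi(z,\varkappa)/\varkappa$ is non-decreasing, so \eqref{eq:structure} implies
\begin{equation}\label{eq:young}
|\A|\,\varkappa\le L\,\Psi(z,\max\{|Du|,\varkappa\})\le L\,[F+\Psi(z,\varkappa)]\qquad\text{for }\varkappa\ge0.
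\end{equation}
By \eqref{eq:M} and H\"older's inequality, for a.e.\ $t$ and every ball $B_\tau\subset\Omega$,
\begin{equation}\label{eq:size}
\fint_{B_\tau}\frac{|u|}{\tau}\,dx\le\left(\fint_{B_\tau}\frac{|u|^2}{\tau^2}\,dx\right)^{1/2}\le c\,\tau^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $0<\tau\le1$ and $K\ge1$. If $z,z'\in\Omega_T$ and $d(z,z')\le\tau$, then
\begin{equation}\label{eq:compare}
\Psi(z,\varkappa)\le(1+\varpi)K^q\,\Psi(z',\varkappa)\qquad\text{for }0\le\varkappa\le K\tau^{-\beta}.
\end{equation}
If $B_\tau(x)\subset\Omega$ and $0\le g\in L^1(B_\tau(x))$, then for $0<t<T$,
\begin{equation}\label{eq:jensen}
\Psi\Big(x,t,\min\Big\{\tau^{-\beta},\fint_{B_\tau(x)}g\,dy\Big\}\Big)\le(1+\varpi)\fint_{B_\tau(x)}\Psi(y,t,g(y))\,dy.
\end{equation}
\end{lemma}

\begin{proof}
For $\varkappa\le\tau^{-\beta}$, the monotonicity of $H/G$ and \eqref{eq:balance} give $\omega(\tau)H(\varkappa)\le\varpi G(\varkappa)$. This proves \eqref{eq:compare} for $K=1$. For general $K$, apply this case to $\varkappa/K$ and use \eqref{eq:scale}.

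Let $\Phi=\inf_{y\in B_\tau(x)}\Psi(y,t,\cdot)=G+\big(\inf_{B_\tau(x)}a(\cdot,t)\big)H$, which is convex and increasing. By \eqref{eq:compare}, the left side of \eqref{eq:jensen} is at most $(1+\varpi)\,\Phi(\fint g)$. By Jensen's inequality, $\Phi(\fint g)\le\fint\Phi(g)\le\fint\Psi(y,t,g)\,dy$.
\end{proof}

Fix an even function $0\le\phi\in C_0^\infty(B_1(0))$ with integral $1$, and define the spatial mollification
\[
u_\tau(x,t)=\int u(x+\tau y,t)\,\phi(y)\,dy\qquad\text{when }B_\tau(x)\subset\Omega.
\]

\begin{lemma}\label{lem:approx}
Let $B_R\subset B_{R+\sigma}\subset\Omega$ be concentric balls, with $0<\sigma\le1$. For a.e.\ $t$,
\[
\int_{B_R}\Psi\Big(x,t,\frac{|u-u_\sigma|}{\sigma}\Big)\,dx\le c\int_{B_{R+\sigma}}F\,dx.
\]
\end{lemma}

\begin{proof}
We suppress $t$. For $x\in B_R$ and $0<\tau\le\sigma$,
\begin{equation}\label{eq:dtau}
\partial_\tau u_\tau(x)=\int Du(x+\tau y)\,y\,\phi(y)\,dy=-\frac1\tau\int u(x+\tau y)\dv(y\phi(y))\,dy.
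\end{equation}
The two formulas and \eqref{eq:size} show that $|\partial_\tau u_\tau(x)|\le c\min\{\tau^{-\beta},\fint_{B_\tau(x)}|Du|\,dy\}$. At a Lebesgue point $x$ of $u$ we have $|u-u_\sigma|\le\int_0^\sigma|\partial_\tau u_\tau|\,d\tau$. Hence convexity, \eqref{eq:scale} and \eqref{eq:jensen} give
\[
\Psi\Big(x,\frac{|u-u_\sigma|}{\sigma}\Big)\le\frac1\sigma\int_0^\sigma\Psi(x,|\partial_\tau u_\tau|)\,d\tau\le\frac c\sigma\int_0^\sigma\fint_{B_\tau(x)}F\,dy\,d\tau.
\]
Integrate over $x\in B_R$ and use Fubini's theorem.
\end{proof}

\subsection{An energy lemma}

\begin{lemma}\label{lem:energy}
For all $\zeta\in C_0^\infty(\Omega_T)$ and $b\in\R^N$,
\[
\int\A\cdot D\big(\zeta(u-b)\big)\,dz=\frac12\int|u-b|^2\zeta_t\,dz.
\]
\end{lemma}

\begin{proof}
Space-time mollifications $u^j$ and $\A^j$ satisfy $\partial_tu^j=\dv\A^j$ near the support of $\zeta$. Multiplying by $\zeta(u^j-b)$ and integrating by parts gives the identity for $u^j$ and $\A^j$. We can pass to the limit because $u,Du\in L^q$ with $q\ge2$, and $|\A|\le La_0(1+|Du|^{q-1})\in L^{q/(q-1)}$.
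\end{proof}

\section{Stopping time argument}\label{sec:stop}

Fix $Q_{2r}=Q_{2r}(z_0)\subset\Omega_T$ and put
\[
h(z)=\Big(1-\frac{d(z,z_0)}{2r}\Big)_+,\qquad\gamma=\frac{q(n+2)}2,\qquad f=h^\gamma F,\qquad r_0=\min\{r,1\}.
\]
For $w=(x_w,t_w)\in Q_{2r}$ let $R_w=r_0h(w)\le1$. The triangle inequality gives
\begin{equation}\label{eq:h}
\tfrac12h(w)\le h\le2h(w)\qquad\text{on }Q_{R_w}(w),
\end{equation}
and in particular $Q_{R_w}(w)\Subset Q_{2r}$.

Let $\kappa\ge9$ be a number to be chosen in Section~\ref{sec:vitali}. Until then, no constant depends on $\kappa$. Fix a level
\begin{equation}\label{eq:Theta}
\Theta\ge\Theta_0:=a_0\left[\Big(\frac{2\kappa r}{r_0}\Big)^{n+2}\Big(1+\fint_{Q_{2r}}F\,dz\Big)\right]^{q/2}.
\end{equation}
Let $E$ be the set of points of $\{f>\Theta\}$ that are Lebesgue points of $F$ for the metric $d$. It has full measure in $\{f>\Theta\}$. For $w\in E$ define $\Lambda_w$, $\lambda_w$ and the intrinsic cylinders $Q^w_\rho$ by
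\begin{gather*}
\Lambda_w=\Theta\,h(w)^{-\gamma}=\Psi(w,\lambda_w),\\
Q^w_\rho=B_\rho(x_w)\times\Big(t_w-\frac{\lambda_w^2}{\Lambda_w}\rho^2,\ t_w+\frac{\lambda_w^2}{\Lambda_w}\rho^2\Big).
\end{gather*}
Since $\Lambda_w\ge a_0$, we have $\lambda_w\ge1$, and then $\lambda_w^2\le\Lambda_w\le a_0\lambda_w^q$ by \eqref{eq:scale}. The first inequality shows that $Q^w_\rho\subset Q_\rho(w)$. The second and \eqref{eq:Theta} show that $\lambda_w^2>(2\kappa r/R_w)^{n+2}\fint_{Q_{2r}}F\,dz$. Therefore
\[
\fint_{Q^w_\rho}F\,dz\le\frac{\Lambda_w}{\lambda_w^2}\Big(\frac{2r}{\rho}\Big)^{n+2}\fint_{Q_{2r}}F\,dz<\Lambda_w\qquad\text{for }\frac{R_w}{\kappa}\le\rho\le R_w.
\]
The mean on the left is continuous in $\rho$ and tends to $F(w)>\Lambda_w$ as $\rho\to0$. So there is $\rho_w\in(0,R_w/\kappa)$ with
\begin{equation}\label{eq:stop}
\fint_{Q^w_{\rho_w}}F\,dz=\Lambda_w\qquad\text{and}\qquad\fint_{Q^w_\rho}F\,dz\le\Lambda_w\quad\text{for }\rho_w\le\rho\le R_w.
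\end{equation}

Until the end of Section~\ref{sec:RH} we fix $w\in E$, write $\rho,\lambda,\Lambda$ for $\rho_w,\lambda_w,\Lambda_w$, and write $Q$, $2Q$, $3Q$ for $Q^w_\rho$, $Q^w_{2\rho}$, $Q^w_{3\rho}$.

\begin{lemma}\label{lem:split}
Let $b\in\R^N$ and $0<\delta<1$, and put $\sigma=\delta\rho$ and $v=|u-b|/\sigma$. Then
\begin{gather}
\Lambda\le c\delta\Lambda+c\delta\fint_{2Q}\Psi(z,v)\,dz+c\delta^2\frac{\Lambda}{\lambda^2}\fint_{2Q}v^2\,dz,\label{eq:cacc}\\
\fint_{2Q}\Psi(z,v)\,dz\le c\Lambda+c\fint_{2Q}\Psi\Big(z,\frac{|u_\sigma-b|}{\sigma}\Big)\,dz.\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_0^\infty(2Q)$ with $\zeta=1$ on $Q$, $|D\zeta|\le2/\rho$ and $|\zeta_t|\le\Lambda/(\lambda\rho)^2$. Lemma~\ref{lem:energy} and \eqref{eq:structure} give
\[
\nu\int_QF\,dz\le\int_{2Q}\Big(2\delta|\A|\,v+\delta^2\frac{\Lambda}{\lambda^2}v^2\Big)\,dz.
\]
Now \eqref{eq:young} and \eqref{eq:stop} yield \eqref{eq:cacc}. For \eqref{eq:split}, use $|u-b|\le|u-u_\sigma|+|u_\sigma-b|$ and \eqref{eq:scale}. By Lemma~\ref{lem:approx} with $R=2\rho$, the first summand contributes at most $c\fint_{3Q}F\,dz\le c\Lambda$.
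\end{proof}

\begin{lemma}\label{lem:radius}
We have $\lambda\le c\rho^{-\beta}$, and consequently
\begin{equation}\label{eq:frozen}
c^{-1}\Lambda\le\Psi(z,\lambda)\le c\Lambda\qquad\text{for all }z\in Q_{9\rho}(w).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\rho^{-\beta}/\lambda$. We need a lower bound for $\theta$, so we may assume $\theta\le1$. Take $b=0$ in Lemma~\ref{lem:split}. By \eqref{eq:size}, $|u_\sigma|/\sigma\le c_\delta\rho^{-\beta}$ a.e.\ in $2Q$. Thus \eqref{eq:compare} with $\tau=2\rho$ and \eqref{eq:scale} give
\[
\Psi\Big(z,\frac{|u_\sigma|}{\sigma}\Big)\le c_\delta\Psi(w,\rho^{-\beta})=c_\delta\Psi(w,\theta\lambda)\le c_\delta\theta^2\Lambda.
\]
Again by \eqref{eq:size},
\[
\delta^2\fint_{2Q}v^2\,dz=\fint_{2Q}\frac{|u|^2}{\rho^2}\,dz\le c\rho^{-2\beta}=c\theta^2\lambda^2.
\]
So \eqref{eq:cacc} and \eqref{eq:split} give $1\le c\delta+c_\delta\theta^2$. The choice $\delta=1/(2c)$ bounds $\theta$ from below. Since $9\rho\le R_w\le1$, \eqref{eq:frozen} now follows from \eqref{eq:compare} with $\tau=9\rho$.
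\end{proof}

\section{Reverse H\"older inequality}\label{sec:RH}

We apply Lemma~\ref{lem:split} once more, and this time we bound $u_\sigma-b$ by means of the system.

\begin{lemma}\label{lem:RH}
We have $\displaystyle 1\le c\fint_{3Q}\Big(\frac{|Du|}{\lambda}+\frac{\lambda|\A|}{\Lambda}\Big)\,dz$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:split}. Where $v\ge\lambda$, \eqref{eq:scale} and \eqref{eq:frozen} give $\Lambda v^2/\lambda^2\le c\Psi(z,v)$. Hence $\Lambda v^2/\lambda^2\le\Lambda+c\Psi(z,v)$ throughout $2Q$. If $|u_\sigma-b|\le\sigma\lambda$ a.e.\ in $2Q$, then \eqref{eq:split} and \eqref{eq:frozen} give $\fint_{2Q}\Psi(z,v)\,dz\le c\Lambda$, and \eqref{eq:cacc} gives $1\le c\delta$. Fix $\delta=\delta(\data)$ so small that this is false. Then
\begin{equation}\label{eq:osc}
\|u_\sigma-b\|_{L^\infty(2Q)}>\delta\rho\lambda\qquad\text{for every }b\in\R^N.
\end{equation}

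Write $2Q=B\times I$, and let $\bar u(x)=\fint_Iu_\sigma(x,t)\,dt$ for $x\in B$. Testing \eqref{eq:system} with $\phi((\,\cdot-x)/\sigma)$ times a function of $t$ shows that $u_\sigma(x,\cdot)\in W^{1,1}(I)$, with $|\partial_tu_\sigma|\le c\sigma^{-n-1}\int_{B_\sigma(x)}|\A|\,dy$. Also $|Du_\sigma|\le c\sigma^{-n}\int_{B_\sigma(x)}|Du|\,dy$. As $\sigma$ is now a fixed multiple of $\rho$, we obtain a.e.\ in $2Q$
\begin{align*}
|u_\sigma(x,t)-\bar u(x)|&\le\int_I|\partial_tu_\sigma(x,t')|\,dt'\le c\rho\,\frac{\lambda^2}{\Lambda}\fint_{3Q}|\A|\,dz,\\
|\bar u(x)-\bar u(x_w)|&\le2\rho\sup_B|D\bar u|\le c\rho\fint_{3Q}|Du|\,dz.
\end{align*}
Add these and use \eqref{eq:osc} with $b=\bar u(x_w)$.
\end{proof}

\begin{lemma}\label{lem:density}
There is $\eta=\eta(\data)\in(0,1)$ such that $|3Q\cap\{F>\eta\Lambda\}|\ge\eta\,|3Q|$.
\end{lemma}

\begin{proof}
Put $X=|Du|/\lambda$ and $Y=F/\Lambda$. By \eqref{eq:structure}, the integrand in Lemma~\ref{lem:RH} is at most $X+LY/X$, and it vanishes where $X=0$. By \eqref{eq:scale} and \eqref{eq:frozen},
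\[
c^{-1}\min\{X^2,X^q\}\le Y\le c\max\{X^2,X^q\}\qquad\text{in }3Q.
\]
So the integrand is at most $cX\le cY^{1/q}$ where $X\le1$, and at most $cY/X\le cY^{1-1/q}$ where $X>1$.

For $0<\eta<1$ let $m=|3Q\cap\{Y>\eta\}|/|3Q|$. Since $\fint_{3Q}Y\,dz\le1$ and $q\ge2$, H\"older's inequality gives
\[
\fint_{3Q}Y^\vartheta\,dz\le\eta^\vartheta+m^{1-\vartheta}\le\eta^{1/q}+m^{1/q}\qquad\text{for }\vartheta\in\Big\{\frac1q,1-\frac1q\Big\}.
\]
Thus Lemma~\ref{lem:RH} yields $1\le c(\eta^{1/q}+m^{1/q})$. For $\eta=(2c)^{-q}$ this says that $m\ge\eta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Vitali covering argument}\label{sec:vitali}
For $w\in E$ let $U_w=Q^w_{3\rho_w}$. For $j=0,1,2,\dots$ in turn, select a maximal disjoint family among those $U_w$ with $2^{-j-1}<\rho_w\le2^{-j}$ that miss all cylinders selected earlier. This gives a countable disjoint family $\{U_w\}_{w\in S}$ such that every $U_z$, $z\in E$, meets some $U_w$ with $w\in S$ and $\rho_z\le2\rho_w$.

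For such a pair, $d(z,w)<3\rho_z+3\rho_w\le9\rho_w\le R_w$. So \eqref{eq:h} gives $2^{-\gamma}\le\Lambda_z/\Lambda_w\le2^\gamma$, and \eqref{eq:frozen} gives
\[
\Psi(z,\lambda_z)=\Lambda_z\le2^\gamma\Lambda_w\le c\,\Psi(z,\lambda_w).
\]
By \eqref{eq:scale}, $\lambda_z\le c\lambda_w$. Since $U_z$ meets $U_w$,
\[
|t_z-t_w|<9\rho_z^2\frac{\lambda_z^2}{\Lambda_z}+9\rho_w^2\frac{\lambda_w^2}{\Lambda_w}\le c_*\rho_w^2\frac{\lambda_w^2}{\Lambda_w},
\]
where $c_*=c_*(\data)$ is independent of $\kappa$. We now set $\kappa=\max\{9,\sqrt{c_*}\}$, so that $z\in Q^w_{\kappa\rho_w}$. Thus the cylinders $Q^w_{\kappa\rho_w}$, $w\in S$, cover $E$. By \eqref{eq:h}, \eqref{eq:stop} and Lemma~\ref{lem:density},
\begin{align*}
\int_{\{f>\Theta\}}f\,dz&\le\sum_{w\in S}(2h(w))^\gamma\Lambda_w\,|Q^w_{\kappa\rho_w}|\\
&\le c\,\Theta\sum_{w\in S}|U_w|\le c\,\Theta\sum_{w\in S}|U_w\cap\{F>\eta\Lambda_w\}|.
\end{align*}
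The last sets are disjoint, and on them $f>2^{-\gamma}\eta\Theta$ by \eqref{eq:h}. Hence, for some $c_0=c_0(\data)\ge1$,
\begin{equation}\label{eq:level}
\int_{\{f>\Theta\}}f\,dz\le c_0\,\Theta\,|\{c_0f>\Theta\}|\qquad\text{for all }\Theta\ge\Theta_0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $0<\varepsilon<\varepsilon_0:=1/(2c_0^3)$, $k>\Theta_0$ and $f_k=\min\{f,k\}$. Multiply \eqref{eq:level} by $\varepsilon\Theta^{\varepsilon-1}$ and integrate over $\Theta_0<\Theta<k$. Fubini's theorem gives
\[
\int f\,(f_k^\varepsilon-\Theta_0^\varepsilon)_+\,dz\le c_0\varepsilon\int\min\{c_0f,k\}^{1+\varepsilon}\,dz\le c_0^3\varepsilon\int ff_k^\varepsilon\,dz\le\frac12\int ff_k^\varepsilon\,dz.
\]
The last integral is finite, so $\int ff_k^\varepsilon\,dz\le2\Theta_0^\varepsilon\int f\,dz$. Let $k\to\infty$. Since $f\le F\chi_{Q_{2r}}$, and $F\le2^\gamma f$ on $Q_r(z_0)$, we obtain
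\[
\fint_{Q_r(z_0)}F^{1+\varepsilon}\,dz\le c\,\Theta_0^\varepsilon\fint_{Q_{2r}}F\,dz\le C\Big(1+\fint_{Q_{2r}}F\,dz\Big)^{1+\frac{\varepsilon q}2}.
\]
The second step uses \eqref{eq:Theta} and $r/r_0\le\max\{1,\diam\Omega\}$. This proves the theorem. \qed

\medskip
We end with two by-products, which are not part of the proof above.

\begin{remark}
The theorem remains true if the class in Definition~\ref{def:solution} is replaced by $u\in L^1(0,T;W^{1,1}(\Omega,\R^N))$ with $F\in L^1(\Omega_T)$, as anticipated in \cite[Remark 1.2]{KOS}. Only Lemma~\ref{lem:energy} needs a new proof. By \eqref{eq:young}, $\A\in L^1$. Multiplying $\partial_tu_\tau=\dv\A_\tau$ by $\zeta(u_\tau-b)$ gives, for small $\tau$,
\[
\int\A\cdot W^\tau\,dz=\frac12\int|u_\tau-b|^2\zeta_t\,dz,\qquad\text{where }W^\tau=D\big[\zeta(u_\tau-b)\big]_\tau.
\]
The $W^\tau$ are supported in a fixed compact set and converge to $D(\zeta(u-b))$ in $L^1$, while $u_\tau\to u$ in $L^2_{\mathrm{loc}}$. Let $g=|Du|+|u-b|$. Then $\Psi(\cdot,g)\in L^1_{\mathrm{loc}}$ by Lemma~\ref{lem:approx}, because $u_\sigma$ is bounded for fixed $\sigma$. With constants $C'$ independent of $\tau$, \eqref{eq:size} gives $|W^\tau|\le C'\min\{(2\tau)^{-\beta},\fint_{B_{2\tau}(x)}g\,dy\}$. So \eqref{eq:scale}, \eqref{eq:young} and \eqref{eq:jensen} give
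\[
|\A\cdot W^\tau|\le LF+C'\fint_{B_{2\tau}(x)}\Psi(y,t,g)\,dy.
\]
The right side converges in $L^1_{\mathrm{loc}}$ as $\tau\to0$, and Vitali's convergence theorem yields Lemma~\ref{lem:energy}.
\end{remark}

\begin{remark}
Suppose that, in place of \eqref{eq:M}, a weak solution satisfies $|u(z)-u(z')|\le M\,d(z,z')^\mu$ with $0<\mu<1$. Then Theorem~\ref{thm:main} holds with $\beta=1-\mu$ in \eqref{eq:balance} and with $\mu$ replacing $s$ in $\data$. Indeed, the proof uses \eqref{eq:size} only in Lemmas~\ref{lem:approx} and~\ref{lem:radius}. In the first, subtract $u(x)$ in the last integral of \eqref{eq:dtau}, which is allowed because $\int\dv(y\phi)\,dy=0$. In the second, take $b=u(w)$. In the model case this gives the range $q\le p+\frac{\alpha}{1-\mu}$ of \cite{O}, without the additional restriction $q<p+1$ imposed there.
\end{remark}

\end{document}
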